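\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\su}{\underline{s}}
\newcommand{\bfX}{\mathbf{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the CLT for the difference of eigenvalue statistics of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"ornemann and Dette showed that deleting one row and the matching column of a large sample covariance matrix changes a linear spectral statistic by an amount with Gaussian fluctuations of order $n^{-1/2}$. We give a short proof of their theorem, for a general population covariance matrix and independent entries with five moments. Cramer's rule reduces the statistic to one diagonal entry of one resolvent. A leave-one-out computation of the characteristic function then gives normality, the vanishing of the bias and the covariance together. Their Lindeberg condition is not needed. We also correct the fourth-cumulant term of the covariance, which is misstated for non-diagonal populations.
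\end{abstract}

\noindent AMS subject classification: 15A18, 60B20, 60F05

\noindent Keywords and phrases: central limit theorem, linear spectral statistic, principal minor, sample covariance matrix

\section{Introduction}

Consider a $p\times n$ matrix $\bfX_n=(x_{ij})$ of independent standardized random variables and a deterministic nonnegative definite $p\times p$ matrix $\Sigma_n$. We are concerned with
\[
\hat\Sigma_n=\frac1n\Sigma_n^{1/2}\bfX_n\bfX_n^*\Sigma_n^{1/2}
\]
when $y_n=p/n\to y\in(0,\infty)$. The limiting eigenvalue distribution goes back to Mar\v cenko and Pastur \cite{MP}, see also \cite{SB}, and the limits of the extreme eigenvalues can be found in \cite{BY,BS}. Bai and Silverstein \cite{BS04} proved that $\tr f(\hat\Sigma_n)$ has Gaussian fluctuations of order one. General fourth moments were treated by Pan and Zhou \cite{PZ} and by Najim and Yao \cite{NY}.

These fluctuations cancel to leading order if one subtracts the same statistic of the minor $\hat\Sigma_n^{(-q)}$, in which row and column $q$ are missing. What remains fluctuates on the scale $n^{-1/2}$. This was shown by Erd\H os and Schr\"oder \cite{ES} for Wigner matrices, by Cipolloni and Erd\H os \cite{CE} for $\Sigma_n=I$, and by D\"ornemann and Dette \cite{DD} for general $\Sigma_n$. The proof in \cite{DD} runs the martingale method of \cite{BS04} for both matrices in parallel. It has to track the cancellation between them in the covariance, in a tightness argument and in the bias.

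In this note the cancellation is carried out once, at the start. If $G(z)=(\hat\Sigma_n-z)^{-1}$, then $G_{qq}(z)=\det(\hat\Sigma_n^{(-q)}-z)/\det(\hat\Sigma_n-z)$, and therefore
\begin{equation}\label{cramer}
\tr(\hat\Sigma_n-z)^{-1}-\tr(\hat\Sigma_n^{(-q)}-z)^{-1}=\frac{G_{qq}'(z)}{G_{qq}(z)} .
\end{equation}
This is the Markov--Krein correspondence, whose linearization was used by Sodin \cite{So} to study minors of Wigner matrices. It leaves us with a CLT for the entry $G_{qq}$. Results of this kind were obtained by Bai, Miao and Pan \cite{BMP}, by Pan and Zhou \cite{PZ} and, closest to what we need, by Yang \cite{Ya}. Yang's theorem has the same covariance kernel as ours, up to normalization. It rests on local laws, and it requires real entries with more than eight moments, a regular spectrum and $y\ne1$. We prove the CLT for $G_{qq}$ directly.

On the technical side, we derive a differential equation for the characteristic function by removing one observation at a time. The method is due to Stein and Tikhomirov \cite{Ti}, and was applied to ordinary spectral statistics in \cite{LP,Sh,GLPP}. We center at the deterministic equivalent rather than at the mean, so no separate analysis of the bias is required. Only one product of two resolvents has to be evaluated, and it is reduced to single resolvents by replacing $\Sigma_n$ with $\hat\Sigma_n$, a device which also appears in Stark and D\"ornemann \cite{SD}. Our a priori estimate, Proposition \ref{p:det}, is of a known type \cite{LC,Ch,SD}, and we include its short proof. Finally, as in Haagerup and Thorbj\o rnsen \cite{HT}, we keep all bounds polynomial in $1/|\im z|$. A polynomial weight on the contour then takes the place of both tightness and the usual cutoff near the real axis.

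From random matrix theory we quote only two classical facts: the basic properties of the Mar\v cenko--Pastur law, and the Bai--Yin theorem. No result of \cite{DD} is used.

\section{Differences of linear spectral statistics}

We first fix the notation. Let $H$ be a probability measure on $[\lambda_-,\lambda_+]\subset[0,\infty)$ and $y>0$. For $z\in\C^+$ the equation
\begin{equation}\label{mp}
z=-\frac1{\su}+y\int\frac{\lambda\,dH(\lambda)}{1+\lambda\su}
\end{equation}
has exactly one solution $\su=\su(z)$ in $\C^+$. It is the Stieltjes transform $\int(x-z)^{-1}d\underline F^{y,H}(x)$ of a probability measure $\underline F^{y,H}=(1-y)\delta_0+yF^{y,H}$. Here $F^{y,H}$ is the generalized Mar\v cenko--Pastur law, and it is supported in $[\lambda_-1_{\{y<1\}}(1-\sqrt y)^2,\lambda_+(1+\sqrt y)^2]$; see \cite{SB,BS}. We put $\su(\bar z)=\overline{\su(z)}$.

Let $H_n$ and $H_{nq}$ be the empirical spectral distributions of $\Sigma_n$ and $\Sigma_n^{(-q)}$. The statistic of interest is
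\[
X_n(f,q)=\sqrt n\Big\{\tr f(\hat\Sigma_n)-\tr f(\hat\Sigma_n^{(-q)})-p\int f\,dF^{y_n,H_n}+(p-1)\int f\,dF^{(p-1)/n,H_{nq}}\Big\}.
\]
For non-real $w$ let $T(w)=(I+w\Sigma_n)^{-1}$, and let $T_q(w)$ be the matrix $(I+w\Sigma_n^{(-q)})^{-1}$ with a zero row and column inserted at position $q$. By the block inversion formula,
\begin{equation}\label{block}
T-T_q=\frac{Te_qe_q^*T}{T_{qq}} .
\end{equation}
We set $N_q(w)=\Sigma_n^{1/2}(T(w)-T_q(w))\Sigma_n^{1/2}$. The Hadamard product is denoted by $\circ$, so that $\tr(A\circ B)=\sum_iA_{ii}B_{ii}$.

In the real case, where $\bfX_n$ and $\Sigma_n$ are real, let $\kappa=2$. In the complex case let $\kappa=1$. Fix two indices $q_1,q_2$, which may coincide. The assumptions are numbered as in \cite{DD}. In the last two, $z_1,z_2\in\C^+$ are arbitrary, $w_i=\su(z_i)$, and $(\ell_1,\ell_2)$ runs through $(q_1,q_1)$, $(q_1,q_2)$, $(q_2,q_2)$.
\begin{itemize}
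\item[(A1)] For each $n$ the $x_{ij}$ are independent, with $\E x_{ij}=0$, $\E|x_{ij}|^2=1$, $\E x_{ij}^2=\kappa-1$ and $\E|x_{ij}|^4=\nu_4$. Moreover, $\sup_{i,j,n}\E|x_{ij}|^5<\infty$.
\item[(A2)] $\sup_n\|\Sigma_n\|<\infty$, and $H_n$ converges weakly to $H$.
\item[(A3)] The entry $\big(T(w_1)\Sigma_n-w_1T(w_1)\Sigma_nT_{\ell_2}(w_2)\Sigma_n\big)_{\ell_1\ell_2}$ converges as $n\to\infty$.
\item[(A5$'$)] If $\nu_4\ne\kappa+1$, then $\tr\big(N_{\ell_1}(w_1)\circ N_{\ell_2}(w_2)\big)$ converges as $n\to\infty$.
\end{itemize}
Define
\begin{align}
\sigma^2(z_1,z_2,\ell_1,\ell_2)&=\frac{\partial^2}{\partial z_1\partial z_2}\Big\{\frac{w_1-w_2}{z_1-z_2}\lim_{n\to\infty}\tr\big(N_{\ell_1}(w_1)N_{\ell_2}(w_2)\big)\Big\},\label{sigma}\\
\tau^2(z_1,z_2,\ell_1,\ell_2)&=\frac{\partial^2}{\partial z_1\partial z_2}\Big\{w_1w_2\lim_{n\to\infty}\tr\big(N_{\ell_1}(w_1)\circ N_{\ell_2}(w_2)\big)\Big\},\label{tau}
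\end{align}
where $\tau^2$ is needed only if $\nu_4\neq\kappa+1$. Lemma \ref{l:kernel} shows that these functions are well defined and extend analytically to $(\C\setminus\mathcal I)^2$, where
\[
\mathcal I=\Big[\liminf_n\lambda_{\min}(\Sigma_n)1_{\{y<1\}}(1-\sqrt y)^2,\ \limsup_n\lambda_{\max}(\Sigma_n)(1+\sqrt y)^2\Big].
\]

\begin{theorem}\label{main}
Assume (A1), (A2), (A3) and (A5$'$), and let $f_1,f_2$ be analytic in a neighborhood of $\mathcal I$. Then $(X_n(f_1,q_1),X_n(f_2,q_2))$ converges in distribution to a centered Gaussian vector $(X(f_1,q_1),X(f_2,q_2))$. For $k,l\in\{1,2\}$,
\begin{multline}\label{cov}
\E\big[X(f_k,q_k)\overline{X(f_l,q_l)}\big]\\
=\frac1{4\pi^2}\oint_{\mathcal C_1}\oint_{\mathcal C_2}f_k(z_1)\overline{f_l(z_2)}\,\big\{\kappa\sigma^2+(\nu_4-\kappa-1)\tau^2\big\}(z_1,\bar z_2,q_k,q_l)\,\overline{dz_2}\,dz_1,
\end{multline}
where $\mathcal C_1,\mathcal C_2$ are any positively oriented contours around $\mathcal I$ on and inside which $f_1,f_2$ are analytic.
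\end{theorem}

\begin{remark}\label{rem}
This is Theorem 2.1 of \cite{DD}. The following comparison refers to the arXiv version of that paper.
\begin{enumerate}
\item The Lindeberg condition (A4) of \cite{DD} has been dropped.
\item In \cite{DD} the factor $(w_1-w_2)/(z_1-z_2)$ in \eqref{sigma} is written as $w_1w_2/(1-a)$, where
\[
a=\lim_n\frac{w_1w_2}n\tr\big(\Sigma_nT(w_1)\Sigma_nT(w_2)\big)=yw_1w_2\int\frac{\lambda^2\,dH(\lambda)}{(1+\lambda w_1)(1+\lambda w_2)} .
\]
(The integral is misprinted there with $\lambda$ for $\lambda^2$.) Subtracting \eqref{mp} at $z_1$ and $z_2$ shows that the two factors are equal.
\item Assumption (A5) and the function $\tau^2$ of \cite{DD} contain $\Sigma_n(T-T_\ell)$ where we have $N_\ell$. This makes no difference if $\Sigma_n$ is diagonal or if $\nu_4=\kappa+1$. In general, however, the printed formula is false, as Example \ref{ex} shows, so the correction is necessary. The term $W_n$ in Section 4.4 of \cite{DD}, from which $\tau^2$ is derived there, still has the symmetric form.
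\item Assumptions (A3) and (A5$'$) only ensure that the covariance converges. Propositions \ref{p:lin} and \ref{p:clt} give a normal approximation without them.
\end{enumerate}
\end{remark}

\section{Two special cases}

The proof of Theorem \ref{main} first gives the covariance in the form \eqref{cov2} below, which is convenient for computations.

\begin{corollary}
Assume (A1), let $\Sigma_n=I$ and $F=F^{y,\delta_1}$, and let $f_1,f_2$ be real on $\mathcal I$. Then the limiting covariance is zero for $q_1\ne q_2$, and for $q_1=q_2$ it equals
\[
\kappa\int xf_1'f_2'\,dF+(\nu_4-\kappa-1)\int xf_1'\,dF\int xf_2'\,dF .
\]
\end{corollary}

\begin{proof}
Here $N_q(w)=e_qe_q^*/(1+w)$, and \eqref{mp} gives $\su/(1+\su)=\int x(x-z)^{-1}dF(x)=:\phi(z)$. So the kernel in \eqref{cov2} vanishes for $q_1\neq q_2$, and otherwise it is
\[
\kappa\frac{\phi(z_1)-\phi(z_2)}{z_1-z_2}+(\nu_4-\kappa-1)\phi(z_1)\phi(z_2).
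\]
Apply Cauchy's formula in both variables.
\end{proof}

After rescaling, this is the variance found in \cite{CE}.

\begin{example}\label{ex}
For $f(x)=x$ we have $X_n(f,q)=\sqrt n(\hat\Sigma_n-\Sigma_n)_{qq}$. By \eqref{cov2}, the limiting variance is the coefficient of $1/(z_1z_2)$ in the expansion of the kernel at infinity. Since $\su(z)\sim-1/z$ and $T(0)-T_q(0)=e_qe_q^*$, it equals the limit of
\[
\kappa(\Sigma_n)_{qq}^2+(\nu_4-\kappa-1)\sum_i\big|(\Sigma_n^{1/2})_{iq}\big|^4 .
\]
The formula printed in \cite{DD} has $(\Sigma_n)_{qq}^2$ in place of the sum. Now take independent symmetric signs $x_{ij}$, $q=1$ and $\Sigma_n^{1/2}=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\oplus I_{p-2}$. All assumptions of \cite{DD} hold, and $X_n(f,1)=4n^{-1/2}\sum_jx_{1j}x_{2j}$ has variance $16$. Theorem \ref{main} gives $50-34=16$, whereas the printed formula gives $50-50=0$.
\end{example}

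\section{Proofs}

\subsection{Main steps in the proof of Theorem \ref{main}}

We take $n$ large and write $S=\hat\Sigma_n$, $\Sigma=\Sigma_n$ and $R=\Sigma^{1/2}$. Let $s=s(z)$ be the Stieltjes transform of $\underline F^{y_n,H_n}$. It solves $\zeta(s)=z$, where $\zeta(w)=-1/w+n^{-1}\tr\Sigma T(w)$. Put
\[
G=(S-z)^{-1},\qquad b=-zs,\qquad M=(b\Sigma-z)^{-1}=-T(s)/z .
\]
In this notation the equation $\zeta(s)=z$ reads
\begin{equation}\label{b}
1/b=1+n^{-1}\tr\Sigma M .
\end{equation}

In all estimates, $z$ is a non-real point of an arbitrary bounded set and $v=|\im z|$. If two points are involved, $v$ is the smaller of the two values. We write $\alpha\lesssim\beta$, or $\alpha=O(\beta)$, if $|\alpha|\le Cv^{-k}\beta$, where $k$ is an absolute constant and $C$ does not depend on $n$, on $z$ or on any summation index. The symbol $O_r(\beta)$ stands for a random variable whose $L^r$ norm is $\lesssim\beta$. By Cauchy's formula on a circle of radius $v/2$, such a bound for an analytic function passes to its derivative. By symmetry we may assume $\im z>0$ whenever this is convenient.

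\begin{proposition}\label{p:det}
For every deterministic matrix $A$ we have $\tr A(G-M)=O_2(n^{-1/2}\|A\|_F)$, where $\|\cdot\|_F$ is the Frobenius norm.
\end{proposition}

Next we construct a contour integral that tolerates the factors $v^{-k}$. Choose a compact interval $J$ with $\mathcal I$ in its interior, and an open rectangle $U\supset J$ on which $f_1,f_2$ are analytic. Let $\Gamma_1,\Gamma_2\subset U$ be disjoint rectangular contours around $J$. All three rectangles are taken symmetric about $\R$. Fix an integer $k_0$ larger than the finitely many exponents $k$ that occur below. The two polynomials $\prod_{x\in\Gamma_i\cap\R}(z-x)^{k_0}$, $i=1,2$, are coprime. Hence there are real polynomials $P_1,P_2$ with $P_1+P_2=1$ such that $P_i$ vanishes to order $k_0$ on $\Gamma_i\cap\R$. Define a complex measure $\omega$ by
\[
\int F\,d\omega=\frac1{2\pi i}\oint_{\Gamma_1}P_1F\,dz+\frac1{2\pi i}\oint_{\Gamma_2}P_2F\,dz .
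\]
Then
\begin{equation}\label{omega}
\int v^{-k_0}\,d|\omega|<\infty,\qquad\text{and}\qquad\int F\,d\omega=\frac1{2\pi i}\oint_{\Gamma_1}F\,dz\quad\text{if $F$ is analytic on $U\setminus J$}.
\end{equation}
So each of our bounds can be integrated against $\omega$. Also, $\int F\,d\omega$ is real if $F(\bar z)=\overline{F(z)}$.

By Lemma \ref{l:M}, the functions $b$, $M$ and $1/M_{qq}$ are analytic off $J$ and bounded on $\Gamma_1\cup\Gamma_2$, uniformly in $n$. For $f$ analytic on $U$ let
\[
L_n(f,q)=\sqrt n\int f'\,\frac{G_{qq}-M_{qq}}{M_{qq}}\,d\omega .
\]

\begin{proposition}\label{p:lin}
$X_n(f,q)-L_n(f,q)\to0$ in probability.
\end{proposition}

To describe the covariance, write $\theta=(z,\ell)$ with $\ell\in\{q_1,q_2\}$, and $B(\theta)=RM(z)e_\ell e_\ell^*M(z)R$. For $\theta_i=(z_i,\ell_i)$ and $b_i=b(z_i)$ put
\begin{equation}\label{Kn}
K_n(\theta_1,\theta_2)=\frac{\kappa\,\dfrac{z_1b_2-z_2b_1}{z_1-z_2}\tr\big(B(\theta_1)B(\theta_2)\big)+(\nu_4-\kappa-1)\,b_1b_2\tr\big(B(\theta_1)\circ B(\theta_2)\big)}{M_{\ell_1\ell_1}(z_1)\,M_{\ell_2\ell_2}(z_2)} .
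\end{equation}

\begin{proposition}\label{p:clt}
Let $g_1,g_2$ be analytic on $U$ and real on $U\cap\R$. Put $W=L_n(g_1,q_1)+L_n(g_2,q_2)$ and
\[
V_n=\sum_{k,l=1}^2\iint g_k'(z_1)g_l'(z_2)K_n\big((z_1,q_k),(z_2,q_l)\big)\,d\omega(z_1)\,d\omega(z_2).
\]
Then $\E e^{itW}-e^{-t^2V_n/2}\to0$ for every $t\in\R$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f^*(z)=\overline{f(\bar z)}$, so that $\overline{L_n(f,q)}=L_n(f^*,q)$. Every real linear combination of the real and imaginary parts of $L_n(f_1,q_1)$ and $L_n(f_2,q_2)$ is then of the form $W$. By Lemma \ref{l:kernel}, $K_n$ converges locally uniformly off $J$ to a function $K$ with $\partial_{z_1}\partial_{z_2}K=\kappa\sigma^2+(\nu_4-\kappa-1)\tau^2$. Propositions \ref{p:lin} and \ref{p:clt} and the Cram\'er--Wold device therefore give a centered Gaussian limit. By \eqref{omega} and bilinearity,
\begin{equation}\label{cov2}
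\E\big[X(f_k,q_k)\overline{X(f_l,q_l)}\big]=-\frac1{4\pi^2}\oint\oint f_k'(z_1)\,(f_l^*)'(z_2)\,K\big((z_1,q_k),(z_2,q_l)\big)\,dz_2\,dz_1 .
\end{equation}
Integrate by parts in both variables and substitute $z_2\mapsto\bar z_2$, which reverses the orientation. This is \eqref{cov}.
\end{proof}

\subsection{Preliminaries for the proofs}

Let $x_j$ be the $j$th column of $\bfX_n$, and let $\E^j$ denote expectation with respect to $x_j$ alone. Put
\[
r_j=n^{-1/2}Rx_j,\qquad G_j=(S-r_jr_j^*-z)^{-1},\qquad\beta_j=(1+r_j^*G_jr_j)^{-1}.
\]
The Sherman--Morrison formula gives
\begin{equation}\label{sm}
G-G_j=-\beta_jG_jr_jr_j^*G_j,\qquad Gr_j=\beta_jG_jr_j,\qquad r_j^*G=\beta_jr_j^*G_j .
\end{equation}
Let $z\in\C^+$. If $P$ is nonnegative definite, then $\tr PG$ and $z\tr PG$ have nonnegative imaginary parts, so $|1+\tr PG|\ge v/|z|$. The same is true for $G_j$. In particular $|\beta_j|\le|z|/v$, and clearly also $|b|\le|z|/v$ and $\|G\|,\|G_j\|\le1/v$.

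For $\im c\le0$ the matrix $M_c=(c\Sigma-z)^{-1}$ has norm at most $1/v$. This includes $M=M_b$, by Lemma \ref{l:M}. From $G-M_c=M_c(c\Sigma-\sum_jr_jr_j^*)G$ and \eqref{sm} we obtain
\begin{equation}\label{basic}
\tr A(G-M_c)=-\sum_{j=1}^n\Big(\beta_j\,r_j^*G_jAM_cr_j-\frac cn\tr AM_c\Sigma G\Big).
\end{equation}

If $A$ and $B$ do not depend on $x_j$, then expanding the product shows that
\begin{equation}\label{quad}
\E^j\big[(x_j^*Ax_j-\tr A)(x_j^*Bx_j-\tr B)\big]=\tr AB+(\kappa-1)\tr AB^\top+(\nu_4-\kappa-1)\tr(A\circ B).
\end{equation}
We use two bounds for such matrices $A$:
\begin{align}
\|A\|_F\lesssim\sqrt n\quad&\Longrightarrow\quad\E^jr_j^*Ar_j=O(1),\quad r_j^*Ar_j-\E^jr_j^*Ar_j=O_2(n^{-1/2}),\label{full}\\
\operatorname{rank}A\le1,\ \|A\|\lesssim1\quad&\Longrightarrow\quad x_j^*Ax_j=O_{5/2}(1).\label{one}
\end{align}
The first follows from \eqref{quad} with $B=A^*$. The second follows from the Cauchy--Schwarz inequality and Rosenthal's inequality $\E|a^*x_j|^5\le C\|a\|^5$.

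\subsection{Proof of Proposition \ref{p:det} (deterministic equivalent)}

By homogeneity it suffices to show that $\tr A(G-M)=O_2(1)$ whenever $\|A\|_F\lesssim\sqrt n$.

\paragraph{Step 1: The variance.}
Let $\bar\beta_j=(1+n^{-1}\tr\Sigma G_j)^{-1}$. Then $\bar\beta_j=O(1)$, and $\beta_j-\bar\beta_j=O_2(n^{-1/2})$ by \eqref{full}. Hence \eqref{sm} and \eqref{full} give
\begin{equation}\label{loo}
\tr A(G-G_j)=-\bar\beta_j\,\E^j[r_j^*G_jAG_jr_j]+O_2(n^{-1/2})=O_2(1).
\end{equation}
So $\tr AG$ is within $O_2(n^{-1/2})$ of a variable that does not depend on $x_j$. The Efron--Stein inequality yields $\operatorname{Var}(\tr AG)\lesssim1$.

\paragraph{Step 2: The mean.}
Define $c$ by $1/c=1+n^{-1}\E\tr\Sigma G$. Then $\im c\le0$ and $c=O(1)$. Put $\gamma_j=1/\beta_j-1/c$. Step 1 with $A=\Sigma$, together with \eqref{full}, shows that
\begin{equation}\label{gamma}
\E^j\gamma_j=O_2(n^{-1}),\qquad\gamma_j=O_2(n^{-1/2}),\qquad\beta_j-c=-c\beta_j\gamma_j=-c^2\gamma_j+c^2\beta_j\gamma_j^2 .
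\end{equation}
Thus $\beta_j-c=O_2(n^{-1/2})$ and $\E^j\beta_j-c=O_1(n^{-1})$. Let $Q_j=r_j^*G_jAM_cr_j$. By \eqref{loo} we have $n^{-1}\tr AM_c\Sigma G=\E^jQ_j+O_2(n^{-1})$. The $j$th summand in \eqref{basic} therefore has expectation
\[
\E\big[(\beta_j-c)(Q_j-\E^jQ_j)\big]+\E\big[(\E^j\beta_j-c)\,\E^jQ_j\big]+O(n^{-1})=O(n^{-1}),
\]
by \eqref{full}. Hence $\E\tr A(G-M_c)=O(1)$.

\paragraph{Step 3: Replacing $c$ by $b$.}
Taking $A=\Sigma$ in Step 2 gives $1/c=1+n^{-1}\tr\Sigma M_c+O(n^{-1})$. For $w=-c/z$ this says that $\zeta(w)=z+O(n^{-1})$. Since $-1/w=z+n^{-1}z\,\E\tr\Sigma G$ has imaginary part at least $v$, we have $w\in\C^+$ and $|w|\le1/v$. Lemma \ref{l:stab} now gives $c-b=O(n^{-1})$. Consequently $\|M_c-M\|\lesssim n^{-1}$ and $\tr A(M_c-M)=O(1)$. \qed

\medskip
We record two consequences. By \eqref{loo}, Proposition \ref{p:det} also holds with $G_j$ in place of $G$. Combining this with \eqref{b}, we see that \eqref{gamma} also holds with $b$ in place of $c$. From now on $\gamma_j=1/\beta_j-1/b$.

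\subsection{Proof of Proposition \ref{p:lin} (reduction to one entry)}

Let
\[
\rho=\frac{G_{qq}}{M_{qq}}-1,\qquad D=\frac{G_{qq}'}{G_{qq}}-\frac{M_{qq}'}{M_{qq}}=\frac{\rho'}{1+\rho}.
\]
By Proposition \ref{p:det} and Lemma \ref{l:M}, both $\rho$ and $\rho'$ are $O_2(n^{-1/2})$. The Stieltjes transform $m$ of any probability measure satisfies $|m'|\le|\im m|/v\le|m|/v$, so $|D|\le2/v$. Using $D=\rho'-\rho D$ twice, we get
\[
D=\rho'-\rho\rho'+\rho^2D=\rho'+O_1(n^{-1}).
\]
With probability tending to one, the spectra and supports in the definition of $X_n(f,q)$ all lie in $J$ (Lemma \ref{l:spec}). On this event Cauchy's formula, \eqref{omega}, \eqref{cramer} and Lemma \ref{l:center} give
\[
X_n(f,q)=-\sqrt n\int f\,\big(D+O(n^{-1})\big)\,d\omega=-\sqrt n\int f\rho'\,d\omega+O_1(n^{-1/2}).
\]
On the same event $f\rho$ is analytic on $U\setminus J$, so $\int(f\rho)'\,d\omega=0$. The main term is therefore $L_n(f,q)$. \qed

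\subsection{Proof of Proposition \ref{p:clt} (the characteristic function)}

For $\theta=(z,\ell)$ write $u=e_\ell$, and define a complex measure $\mu$ by
\[
\int F(\theta)\,d\mu=\sum_{k=1}^2\int F(z,q_k)\,\frac{g_k'(z)}{M_{q_kq_k}(z)}\,d\omega(z).
\]
The two densities are bounded uniformly in $n$, and $W=\sqrt n\int u^*(G-M)u\,d\mu$. Let $W_j$ be the same integral with $G_j$ in place of $G$. Both $W$ and $W_j$ are real, and $W_j$ does not depend on $x_j$. Put $\psi(t)=\E e^{itW}$. We will show that for each fixed $t$,
\begin{equation}\label{ode}
\E[We^{itW}]=itV_n\psi(t)+o(1).
\end{equation}
This suffices. Indeed, $\E|W|$ and $V_n$ are bounded, so by \eqref{ode} the derivative of $e^{t^2V_n/2}\psi(t)$ tends to zero pointwise and is bounded on compact sets. Integrating it from $0$ to $t$ gives the proposition.

\paragraph{Step 1: Removing one observation.}
Introduce the matrices
\[
A_j(\theta)=RG_juu^*MR,\qquad B_j(\theta)=RG_juu^*G_jR,
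\]
which have rank at most one and do not depend on $x_j$, and the variables
\[
\xi_j=\int\big(\beta_j\,x_j^*A_jx_j-b\tr A_j\big)\,d\mu,\qquad\eta_j=\int\beta_j\,x_j^*B_jx_j\,d\mu .
\]
By \eqref{one}, $\xi_j$ and $\eta_j$ are bounded in $L^{5/2}$. By \eqref{sm} and \eqref{one}, $u^*M\Sigma Gu=\tr A_j+O_2(n^{-1})$. So \eqref{basic} with $A=uu^*$ and $c=b$, and \eqref{sm} once more, give
\[
W=-\frac1{\sqrt n}\sum_j\xi_j+O_2(n^{-1/2}),\qquad W=W_j-\frac{\eta_j}{\sqrt n}.
\]
Insert the first formula for the factor $W$ in $\E[We^{itW}]$, and the second in the exponent. Since $|e^{ix}-1-ix|\le2|x|^{3/2}$ for real $x$, and $\E|\xi_j||\eta_j|^{3/2}$ is bounded by H\"older's inequality,
\begin{equation}\label{stein}
\E[We^{itW}]=-\frac1{\sqrt n}\sum_j\E\big[e^{itW_j}\,\E^j\xi_j\big]+\frac{it}n\sum_j\E\big[e^{itW_j}\,\E^j[\xi_j\eta_j]\big]+O(n^{-1/4}).
\end{equation}

\paragraph{Step 2: The first sum is negligible.}
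We have $\E^j\xi_j=\int\E^j[(\beta_j-b)\,x_j^*A_jx_j]\,d\mu$. By \eqref{gamma} and the boundedness of $\beta_j$,
\[
|\beta_j-b+b^2\gamma_j|\lesssim\min(|\gamma_j|,|\gamma_j|^2)\le|\gamma_j|^{6/5}.
\]
H\"older's inequality gives
\[
\E\big[|\gamma_j|^{6/5}|x_j^*A_jx_j|\big]\le\|\gamma_j\|_{L^2}^{6/5}\,\|x_j^*A_jx_j\|_{L^{5/2}}\lesssim n^{-3/5}.
\]
For the linear term apply \eqref{quad} to $A_j$ and $RG_jR$. As $A_j$ has rank at most one, each of the three traces is at most $\|A_j\|\,\|RG_jR\|$ in modulus. Hence
\[
\E^j[\gamma_j\,x_j^*A_jx_j]=(\E^j\gamma_j)\tr A_j+O(n^{-1})=O_2(n^{-1}).
\]
Altogether $\E^j\xi_j=O_1(n^{-3/5})$, and the first term on the right of \eqref{stein} is $O(n^{-1/10})$.

\paragraph{Step 3: The second sum.}
Since $\beta_j-b$ is bounded and is $O_2(n^{-1/2})$, it is $O_5(n^{-1/5})$. By H\"older's inequality with exponents $5,\frac52,\frac52$, we may thus replace $\beta_j$ by $b$ in the product $\xi_j\eta_j$ at a cost of $O_1(n^{-1/5})$. In the real case $B_j^\top=B_j$, so in both cases \eqref{quad} gives
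\begin{multline}\label{cond}
\E^j[\xi_j\eta_j]=\iint b_1b_2\Big\{\kappa\tr\big(A_j(\theta_1)B_j(\theta_2)\big)\\
+(\nu_4-\kappa-1)\tr\big(A_j(\theta_1)\circ B_j(\theta_2)\big)\Big\}\,d\mu(\theta_1)\,d\mu(\theta_2)+O_1(n^{-1/5}).
\end{multline}
The integrand is $O(1)$. By dominated convergence it is enough to evaluate its contribution to \eqref{stein} at fixed non-real points $z_1\ne z_2$. Write $u_i=e_{\ell_i}$ and $M_i=M(z_i)$.

The Hadamard trace equals $\sum_im_ia_ia_i'a_i''$, where $m,a,a',a''$ list the coordinates of
\[
u_1^*M_1R,\qquad RG_j(z_1)u_1,\qquad RG_j(z_2)u_2,\qquad u_2^*G_j(z_2)R .
\]
These four vectors are bounded in norm, and $m$ is deterministic. Replacing $G_j$ by $M$ in one of the other three changes its $i$th coordinate by some $\delta_i=O_2(n^{-1/2})$, by Proposition \ref{p:det}. By the Cauchy--Schwarz inequality the sum then changes by at most $C(\sum_i|m_i|^2|\delta_i|^2)^{1/2}=O_2(n^{-1/2})$. Three such replacements and the bound $W-W_j=O_2(n^{-1/2})$ give
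\begin{equation}\label{had}
\frac1n\sum_j\E\big[e^{itW_j}\tr\big(A_j(\theta_1)\circ B_j(\theta_2)\big)\big]=\psi(t)\tr\big(B(\theta_1)\circ B(\theta_2)\big)+o(1).
\end{equation}

The ordinary trace factorizes as
\[
\tr\big(A_j(\theta_1)B_j(\theta_2)\big)=u_1^*M_1\Sigma G_j(z_2)u_2\cdot\E^jZ_j,\qquad Z_j=n\,u_2^*G_j(z_2)r_jr_j^*G_j(z_1)u_1 .
\]
The first factor is $u_1^*M_1\Sigma M_2u_2+O_2(n^{-1/2})$ by Proposition \ref{p:det}. For the second, we put the observation $r_j$ back. We have $Z_j=O_2(1)$ by \eqref{one}, while $\beta_j-b$ and $W-W_j$ are $O_2(n^{-1/2})$. Hence, by \eqref{sm},
\begin{align*}
\frac{b_1b_2}n\sum_j\E\big[e^{itW_j}\,\E^jZ_j\big]&=\frac1n\sum_j\E\big[e^{itW}\beta_j(z_1)\beta_j(z_2)Z_j\big]+o(1)\\
&=\E\big[e^{itW}u_2^*G(z_2)SG(z_1)u_1\big]+o(1).
\end{align*}
Now use the two identities
\[
G(z_2)SG(z_1)=\frac{z_1G(z_1)-z_2G(z_2)}{z_1-z_2},\qquad z_1M_1-z_2M_2=(z_1b_2-z_2b_1)M_2\Sigma M_1,
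\]
and Proposition \ref{p:det}. Since $u_1^*M_1\Sigma M_2u_2\cdot u_2^*M_2\Sigma M_1u_1=\tr(B(\theta_1)B(\theta_2))$, we obtain
\begin{equation}\label{ord}
\frac{b_1b_2}n\sum_j\E\big[e^{itW_j}\tr\big(A_j(\theta_1)B_j(\theta_2)\big)\big]=\psi(t)\,\frac{z_1b_2-z_2b_1}{z_1-z_2}\tr\big(B(\theta_1)B(\theta_2)\big)+o(1).
\end{equation}
The right sides of \eqref{had} and \eqref{ord} produce the numerator of \eqref{Kn}, which is bounded on the contours, and the densities of $\mu$ supply the denominator. So by \eqref{cond} the second term on the right of \eqref{stein} is $itV_n\psi(t)+o(1)$. This proves \eqref{ode}. \qed

\section{Auxiliary results}

The first lemma ensures that $X_n(f,q)$ is defined with probability tending to one. The others are deterministic.

\begin{lemma}\label{l:spec}
For large $n$, the measures $F^{y_n,H_n}$ and $F^{(p-1)/n,H_{nq}}$ are supported in $J$. With probability tending to one, the spectra of $S$ and $S^{(-q)}$ lie in $J$.
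\end{lemma}

\begin{proof}
The first claim follows from the support bound after \eqref{mp} and interlacing. For the second we use the Bai--Yin theorem in the form of \cite[(9.7.8)--(9.7.9)]{BS}. Suppose that the entries of a $p\times n$ matrix $Y$ are independent, centered and of variance one, have uniformly bounded fourth moments, and are bounded by $\varepsilon_n\sqrt n$ with $\varepsilon_n\to0$. Then, with probability tending to one, the spectrum of $YY^*/n$ lies in any given neighborhood of $[1_{\{y<1\}}(1-\sqrt y)^2,(1+\sqrt y)^2]$.

Let $Y$ be obtained by standardizing the variables $x_{ij}1_{\{|x_{ij}|\le n^{2/5}\}}$. By (A1), $\E\|\bfX_n-Y\|_F^2\le Cn^2n^{-6/5}=o(n)$. The conclusion therefore carries over to $\bfX_n\bfX_n^*/n$. The extreme eigenvalues of $S$ are bounded by the products of those of $\Sigma$ and $\bfX_n\bfX_n^*/n$, and the eigenvalues of $S^{(-q)}$ interlace those of $S$.
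\end{proof}

\begin{lemma}\label{l:M}
We have $\im b\le0$ on $\C^+$, and $M_{qq}$ is the Stieltjes transform of a probability measure on $J$. In particular $1/M_{qq}=O(1)$. The functions $b$, $M$ and $1/M_{qq}$ are analytic on $\C\setminus J$ and bounded on its compact subsets, uniformly in $n$.
\end{lemma}

\begin{proof}
The claims about $b$ follow from $b=1-y_n\int x(x-z)^{-1}dF^{y_n,H_n}(x)$. For $\lambda\ge0$ the function $(b\lambda-z)^{-1}$ maps $\C^+$ to itself and is asymptotic to $-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure $\pi_\lambda$. By \eqref{b}, $\tr M=ns+(n-p)/z$, which is the Stieltjes transform of $pF^{y_n,H_n}$. So the measures $\pi_\lambda$, as $\lambda$ runs through the eigenvalues of $\Sigma$, add up to $pF^{y_n,H_n}$, and each of them is supported in $J$. Diagonalizing $\Sigma$ gives $\|M\|\le1/\operatorname{dist}(z,J)$ and the claim about $M_{qq}$. Since $J$ is convex, $|M_{qq}(z)|\ge\operatorname{dist}(z,J)/\max_{x\in J}|x-z|^2$.
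\end{proof}

The idea of the next lemma, that an approximate solution is an exact solution at a nearby point, is taken from \cite{HT}. The lemma applies to any nonnegative definite $\Sigma$.

\begin{lemma}\label{l:stab}
Let $z,w\in\C^+$ with $|w|\le1/v$ and $\zeta(w)=z+\varepsilon$. Then
\[
|w-s(z)|\le4|\varepsilon|/v^2,\qquad|w-s(z)-\varepsilon s'(z)|\le10|\varepsilon|^2/v^3 .
\]
\end{lemma}

\begin{proof}
If $|\varepsilon|\le v/2$, then $w=s(z+\varepsilon)$ by uniqueness in \eqref{mp}. Apply Taylor's formula, using $|s'|\le4/v^2$ and $|s''|\le16/v^3$ between $z$ and $z+\varepsilon$. If $|\varepsilon|>v/2$, both bounds follow from $|w|,|s(z)|\le1/v$ and $|s'(z)|\le1/v^2$.
\end{proof}

\begin{lemma}\label{l:center}
The Stieltjes transform of $pF^{y_n,H_n}-(p-1)F^{(p-1)/n,H_{nq}}$ is $M_{qq}'/M_{qq}+O(n^{-1})$.
\end{lemma}

\begin{proof}
Define $\zeta_q$ and $s_q$ like $\zeta$ and $s$, with $\Sigma^{(-q)}$ in place of $\Sigma$ and the same $n$. The transform in question is $n(s-s_q)-1/z$. By Cramer's rule, $T_{qq}(w)=\det(I+w\Sigma^{(-q)})/\det(I+w\Sigma)$, and so
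\[
\Lambda(w):=T_{qq}'(w)/T_{qq}(w)=n\big(\zeta_q(w)-\zeta(w)\big).
\]
Thus $\zeta_q(s)=z+\Lambda(s)/n$, where $\Lambda(s)=z(M\Sigma M)_{qq}/M_{qq}=O(1)$. Lemma \ref{l:stab}, applied to $\Sigma^{(-q)}$ and $w=s$, gives $s-s_q=O(n^{-1})$ and hence $s'-s_q'=O(n^{-1})$. Its second bound then gives $n(s-s_q)=s'\Lambda(s)+O(n^{-1})$. On the other hand, $M_{qq}=-T_{qq}(s)/z$ implies $M_{qq}'/M_{qq}=s'\Lambda(s)-1/z$.
\end{proof}

\begin{lemma}\label{l:kernel}
The functions $K_n$ are analytic and locally bounded on $(\C\setminus J)^2$, uniformly in $n$. Under (A3) and (A5$'$), the functions $\sigma^2$ and $\tau^2$ are well defined and extend analytically to $(\C\setminus\mathcal I)^2$, and $K_n$ converges locally uniformly to a function $K$ with $\partial_{z_1}\partial_{z_2}K=\kappa\sigma^2+(\nu_4-\kappa-1)\tau^2$.
\end{lemma}

\begin{proof}
The first claim holds for each of the two terms of \eqref{Kn} by Lemma \ref{l:M}, the singularity at $z_1=z_2$ being removable. By \eqref{block}, $N_\ell(s(z))=-zB(\theta)/M_{\ell\ell}(z)$. Hence, with $s_i=s(z_i)$,
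\[
K_n=\kappa\frac{s_1-s_2}{z_1-z_2}\tr\big(N_{\ell_1}(s_1)N_{\ell_2}(s_2)\big)+(\nu_4-\kappa-1)\,s_1s_2\tr\big(N_{\ell_1}(s_1)\circ N_{\ell_2}(s_2)\big).
\]
By (A2) we have $\zeta(\su(z))\to z$, so $s(z)\to\su(z)$ by Lemma \ref{l:stab}. Let $\mu_{\ell\ell'}$ be the spectral measure of $\Sigma$ defined by $f(\Sigma)_{\ell\ell'}=\int f\,d\mu_{\ell\ell'}$. These complex measures have total variation at most one and live on a fixed compact set. Since $wT_{\ell\ell}(w)$ is the Stieltjes transform of $\mu_{\ell\ell}$ at $-1/w$, the function $1/T_{\ell\ell}$ is locally bounded on $\C\setminus\R$, uniformly in $n$. By \eqref{block} the analytic functions $N_\ell$ are locally bounded in Frobenius norm, and hence equicontinuous. We may therefore replace $s_i$ by $w_i=\su(z_i)$, with an error $o(1)$ at each pair of distinct non-real points.

By Vitali's theorem, and because $J$ can be taken arbitrarily close to $\mathcal I$, it remains to show that both traces converge for $z_1,z_2\in\C^+$. For the second trace this is (A5$'$). By \eqref{block} the first equals
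\[
\frac{(T(w_1)\Sigma T(w_2))_{\ell_1\ell_2}\,(T(w_2)\Sigma T(w_1))_{\ell_2\ell_1}}{T_{\ell_1\ell_1}(w_1)\,T_{\ell_2\ell_2}(w_2)} .
\]
So it converges as soon as $\mu_{q_1q_1}$, $\mu_{q_2q_2}$ and $\mu_{q_1q_2}=\overline{\mu_{q_2q_1}}$ converge weakly.

We deduce this from (A3) with $z_1=z_2$. From \eqref{block} and $T_\ell e_\ell=0$ we get $(I-wT_\ell\Sigma)e_\ell=Te_\ell/T_{\ell\ell}$. The expression in (A3) is therefore
\[
(T\Sigma T)_{\ell_1\ell_2}/T_{\ell_2\ell_2}=-T_{\ell_1\ell_2}'(w)/T_{\ell_2\ell_2}(w),\qquad w=\su(z_1).
\]
Take any subsequence along which the three measures converge. The corresponding limits $t_{\ell_1\ell_2}$ of $T_{\ell_1\ell_2}$ are analytic on $\C^+$ and near $0$, and $t_{\ell_1\ell_2}(0)=\delta_{\ell_1\ell_2}$. By (A3), the ratios $t_{\ell_1\ell_2}'/t_{\ell_2\ell_2}$ on the open set $\su(\C^+)$ do not depend on the subsequence. This determines $t_{q_1q_1}$ and $t_{q_2q_2}$, and then $t_{q_1q_2}$. Their Taylor coefficients at $0$ are, up to sign, the moments of the limiting measures. These measures are thus unique, and the full sequences converge.
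\end{proof}

\end{document}
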